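\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bB}{\mathbf B}
\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\tj}{tj}

\title{Singular fibers of stable maps and signatures of $4k$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
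Let $0<n<4k$. We show that the signature of a closed oriented $4k$--manifold is a universal weighted count of the singular fibers of a $C^\infty$ stable map into a stably parallelizable $n$--manifold if and only if $n$ is odd. For $n=4k-1$ every Pontrjagin number is such a count, and we give explicit weights for the fold fibers.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sa04} Saeki began the systematic study of the singular fibers of generic maps $f\colon M\to N$ whose \emph{codimension} $\dim N-\dim M$ is negative. A central result of this theory is the formula of Saeki and Yamamoto \cite[Theorem~5.5]{SY06}: for a $C^\infty$ stable map of a closed oriented $4$--manifold $M$ into a $3$--manifold, the signature $\sigma(M)$ is the number of fibers of type $\mathrm{III}^8$, counted with signs. In \cite{SY07} they showed that for maps of codimension $-1$ in higher dimensions the $\mathrm{III}^8$ locus still represents, rationally, a multiple of the Gysin image of the first Pontrjagin class.

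These results rest on lists of singular fibers, and to our knowledge no such formula has been found for the signature in dimensions above four. There are two obstacles to using lists. Singularities acquire moduli in high dimensions, and fibers of dimension greater than one have infinitely many types and infinite monodromy.

In this paper we determine all dimension pairs $(4k,n)$, $0<n<4k$, for which a signature formula exists (Theorem~\ref{main}). If $n$ is odd, then one can assign a rational weight to each singular fiber that appears discretely so that, for every stable map $f\colon M^{4k}\to N^n$,
\[
\langle L_k(TM-f^*TN),[M]\rangle=\text{the sum of the weights of the fibers of }f .
\]
The left hand side is $\sigma(M)$ when the rational Pontrjagin classes of $N$ vanish, for example when $N=\R^n$ or $n=3$. No restriction is placed on the singularities, and the formula holds for a dense set of maps even where stable maps are not dense. If $n$ is even, known surface bundles show that there is no formula. In codimension $-1$ we prove more (Theorem~\ref{second}). Every Pontrjagin number has such a formula, and the weight of a fold fiber can be taken to be an explicit sum over the circuits of its graph. For $k=1$ this is the formula of \cite{SY06}. For the other fibers we prove that weights exist, but we do not compute them.

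The proof goes as follows. By linear algebra it suffices to show that the signature vanishes when the discrete fibers cancel and the target is stably parallelizable. We remove the strata of the target one at a time by surgery, starting from the deepest. This can be done rationally if the structure along each stratum has a finite symmetry group, which is false for the map itself. We therefore keep only the singular points without their quadratic parts, together with the middle truncation of the sheaf $Rf_*\Q$. These data still determine the signature, and in odd codimension their monodromy is finite.

Several ingredients come from earlier work. Surgery along strata belongs to the method of Rim\'anyi and Sz\H{u}cs \cite{RS}. Kalm\'ar \cite{Kal} adapted that method to singular fibers, and showed that for fold maps of codimension $-1$ the universal complex of singular fibers computes the rational homology of the classifying space. Cutting moduli into cells is an idea of Vassiliev and Kazarian \cite{V,Kaz}, and the finiteness of symmetry groups is due to Wall and to Feragen and du Plessis \cite{W,FP}. The truncation is Kashiwara's \cite{Kas}, and signatures of self-dual sheaves are used as in Cappell--Shaneson \cite{CS} and Banagl \cite{Ba}. For maps without singular points our formula is the known vanishing theorem for odd dimensional fibers \cite{Me,Eb}. The explicit weights use the Euler form of Kontsevich \cite{Ko} (see also Igusa \cite{I}), and carry out a direct computation of the kind suggested in \cite[Remark~7.6]{SY06}.

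The paper has the following plan. Section~\ref{s2} recalls some singularity theory. In Section~\ref{s3} we divide singular points into classes and define generic maps. In Section~\ref{s4} we define weights and state the theorems. Section~\ref{s5} describes the surgery. The signature formula is proved in Section~\ref{s6}, and the formula in codimension $-1$ in Section~\ref{s7}. Section~\ref{s8} treats even codimensions and gives some consequences.

Manifolds and maps are of class $C^\infty$, and cohomology has rational coefficients. A manifold is \emph{framed} if its tangent bundle is stably trivialized. We use Serre's theorem that framed bordism and homology agree rationally.

\section{Preliminaries}\label{s2}

We fix $k$ and $n$ with $0<n<4k$, and put $d=4k-n$.

\begin{dfn}
Let $P$ be a rational polynomial of degree $4k$ in the Pontrjagin classes. For a map $f\colon M\to N$ of a closed oriented $4k$--manifold, set
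\[
P[f]=\langle P(TM-f^*TN),[M]\rangle .
\]
\end{dfn}

This number is invariant under bordisms of maps in which both source and target vary. If the rational Pontrjagin classes of $N$ vanish, it is a Pontrjagin number of $M$, and $L_k[f]=\sigma(M)$ for the Hirzebruch polynomial $L_k$.

\begin{dfn}
A germ $g\colon(\R^b,0)\to(\R^a,0)$ is \emph{reduced} if either $2\le a\le n$, $b=a+d$ and $j^1g=0$, or $a=1$, $0\le b\le d+1$ and $j^2g=0$. We identify a deformation $G(x,y)$ of a germ, where $y$ lies in a manifold $B$, with the projection $G^{-1}(0)\to B$.
\end{dfn}

Near a singular point of corank $a$ (the dimension of the cokernel), a map of codimension $-d$ is a deformation of a germ $\R^{a+d}\to\R^a$ with zero $1$--jet, its \emph{unreduced germ}. If $a=1$, the splitting lemma writes this deformation as the sum of a deformation of a reduced germ and a nondegenerate \emph{quadratic part} in the remaining variables. Thus each singular point has a reduced germ, well defined up to contact equivalence ($\K$--equivalence). Fold points are those with $b=0$.

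We use the following standard facts \cite{GWDL,Ma}. The Tjurina number $\tj(g)$ is the least number of parameters of a versal deformation of $g$. For a polynomial germ it is finite exactly when the complexification is a submersion at the nonzero points of its zero set near $0$. The Tjurina numbers in a nearby fiber have sum at most $\tj(g)$. Every deformation is induced from a versal one, and versal deformations are unique up to trivial factors. A versal deformation is jointly versal for the singular points of each nearby fiber. Finally, the germs with $\tj>t$ form an algebraic set of jets whose codimension tends to infinity with $t$.

Fix $t$ so that this codimension exceeds $n+b$ for all the pairs $(b,a)$ above, and put $r=t+2$. Germs with $\tj\le t$ are $(r-1)$--determined. Let $J=J(b,a)$ be the space of polynomial maps $\R^b\to\R^a$ of degree at most $r$, constant terms included, and let $\K^r$ be the group of $r$--jets of contact equivalences. Let $\bB$ be the space of polynomial maps of degree at most $t(r+1)$, and consider the projection
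\[
\bh\colon\{(x,g)\in\R^b\times\bB: g(x)=0\}\to\bB .
\]
Its germ at $(0,g)$ is a versal deformation of $g$ whenever $\tj(g)\le t$.

Let $Z$ be a $\K$--invariant semialgebraic set of reduced germs with $\tj\le t$. Its \emph{codimension} $c(Z)$ is the minimum over $(b,a)$ of $\operatorname{codim}_JZ-b$. We write $Z(\bh)$ for the set of singular points of $\bh$ with reduced germ in $Z$. The $r$--jets of an element of $\bB$ at $s\le t$ distinct points can be prescribed freely. Hence, using the splitting lemma,
\begin{equation}\label{count}
\dim\{(g;x_1,\dots,x_s): x_i\text{ distinct},\ (x_i,g)\in Z_i(\bh)\}\le\dim\bB-\textstyle\sum c(Z_i).
\end{equation}

\section{Classes of singular points and generic maps}\label{s3}

In this section we give the substitute for a list of singular fibers. We begin with symmetry groups (compare \cite{W} and \cite[Section~4.3]{FP}), and include a short proof.

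\begin{lem}\label{sym}
If $g$ is reduced and $\tj(g)\le t$, then every compact subgroup of the stabilizer of $j^rg$ in $\K^r$ is finite.
\end{lem}

\begin{proof}
Compact subgroups of $\K^r$ are conjugate into $O(b)\times O(a)$, which is finite if $b\le1$. So we may assume that $b>a$ and that $g$ is a polynomial equivariant for linear circle actions. We show that these actions are trivial. Complexify $g$ to a map $V\to W$. The weights of $V$ and of $W$ are symmetric about $0$. Let $\lambda\ge0$ be the top weight of $V$.

The map $g$ sends $V_{\ge0}$ to $W_{\ge0}$ and $V_{>0}$ to $W_{>0}$. The two differences of dimensions have sum $b-a>0$, so $g$ has zeros $x\ne0$ in $V_{\ge0}$ arbitrarily near $0$. There $dg_x$ is onto and does not lower weights. Hence the weights of $W$ lie in $[-\lambda,\lambda]$, and we are done if $\lambda=0$.

Suppose that $\lambda>0$. Since $g$ has no linear terms, it vanishes on $V_\lambda$. For small $x\ne0$ in $V_\lambda$, the surjection $dg_x$ sends $V_\nu$ into $\bigoplus_{j\ge1}W_{\nu+j\lambda}$. Thus $W$ has no negative weights, so $W=W_0$, and $dg_x$ is given by the bilinear part $H\colon V_\lambda\times V_{-\lambda}\to W$ of $g$. Surjectivity says that $\det(\eta\circ H)\ne0$ for every nonzero $\eta\in W^*$. Over $\C$ this forces $a=1$. It also forces $j^2g\ne0$, so $g$ is not reduced.
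\end{proof}

\begin{prop}\label{classes}
There are finitely many disjoint $\K$--invariant semialgebraic sets $\alpha$ of reduced germs with $\tj\le t$ and $c(\alpha)\le n$, called \emph{classes}, such that the remaining germs have codimension greater than $n$ and the following hold. In \textup{(ii)--(v)}, $\bh$ denotes a small representative of the germ at $(0,g)$ for any $g\in\alpha$.
\begin{enumerate}
\item[(i)] The jets of $\alpha$ form a submanifold of one space $J$, and the inclusion of any $\K^r$--orbit into it is a homotopy equivalence.
\item[(ii)] The map $\bh$ embeds $\alpha(\bh)$ onto a submanifold $A$ of codimension $c(\alpha)$, and has no other singular points over $A$.
\item[(iii)] Over each point outside $A$, the singular points belong to classes whose codimensions have sum less than $c(\alpha)$.
\item[(iv)] The partition of the base by \emph{type}, that is, by the unordered list of the classes in the fiber, is a Whitney stratification.
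\item[(v)] The set $\bh^{-1}(A)\setminus\alpha(\bh)$ is Whitney regular along $\alpha(\bh)$. If $a=1$, this remains true after adding any quadratic part in $d+1-b$ variables.
\end{enumerate}
\end{prop}

\begin{proof}
We refer to \cite{BCR} for semialgebraic geometry. Suppose that the classes of codimension less than $c$ are defined, and that the set $Z$ of the other reduced germs with $\tj\le t$ has $c(Z)\ge c$. For $c=1$ this holds by Sard's theorem. Let $Z'$ consist of those $g\in Z$ for which (ii)--(v) hold with $Z$ and $c$ in place of $\alpha$ and $c(\alpha)$, and for which the pair $(b,a)$ is constant on $Z(\bh)$ near $(0,g)$. These conditions are semialgebraic. By the facts on versal deformations they are open and $\K$--invariant.

We claim that $c(Z\setminus Z')>c$. Put $\delta=\dim\bB-c$. The map $\bh$ is finite-to-one on $Z(\bh)$. So outside a subset of dimension less than $\delta$, the set $Z(\bh)$ is a $\delta$--manifold, immersed by $\bh$, on which $(b,a)$ is locally constant. Suppose that (ii) or (iii) fails at such a point $(x,g)$. Then $(g;x,\dots,x)$ is a limit of tuples as in \eqref{count}, where $2\le s\le t$, each $Z_i$ is a class or $Z$, and $\sum c(Z_i)\ge c$. These tuples form a set of dimension at most $\delta$, and its frontier has smaller dimension.

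Now assume (ii) and (iii). Near a point outside $A$, the partition by type is a transverse pull-back of a product of stratifications already constructed, so it is Whitney regular there. Regularity along $A$, and condition (v), fail only on subsets of dimension less than $\delta$, by Whitney's theorem. This proves the claim.

It remains to obtain (i). The jets of $Z'$ form a manifold by (ii). Choose a semialgebraic map $\pi\colon Z'\to Z'$ that picks one point in each orbit. It is smooth of locally constant rank on an invariant open dense subset. On the part where the rank is $\rho$, the image has dimension $\rho$. By Hardt's theorem we can triangulate this image so that $\pi$ is trivial over each open simplex. We take the preimages of the open $\rho$--simplices as the classes of codimension $c$. Each is open in $Z'$ and homeomorphic to the product of a simplex and an orbit. The rest of $Z'$ has smaller dimension, so the induction continues.
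\end{proof}

We fix these classes. For $g\in\alpha$, let $\cN(g)$ be the normal space of $A$ at $g$. It is the quotient of $J$ by $T_g\alpha$ and the partial derivatives of $g$, and has dimension $c(\alpha)$.

\begin{dfn}
A proper map $f\colon X\to B$ of codimension $-d$ is \emph{generic} if, for each $y\in B$, the reduced germs $g_1,\dots,g_s$ of the singular points over $y$ belong to classes, and the derivatives of their deformations give a surjection $T_yB\to\bigoplus\cN(g_i)$.
\end{dfn}

This says that the maps inducing the deformations from $\bh$ are jointly transverse to $\prod A_i$. Hence the types form a Whitney stratification of $B$, in which the type $\beta=(\alpha_1,\dots,\alpha_s)$ has codimension $c(\beta)=\sum c(\alpha_i)$. By (v) and Thom's first isotopy lemma, $f$ is a topological fiber bundle over each stratum. Pull-back along a map transverse to the strata preserves genericity.

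For maps of a closed $4k$--manifold into an $n$--manifold, genericity is a multi-jet transversality condition, so generic maps are dense. It is invariant under right-left equivalence. Therefore \emph{every $C^\infty$ stable map is generic}.

\section{Isolated singular fibers and their weights}\label{s4}

In this section $f\colon M\to N$ is a generic map of a closed oriented $4k$--manifold into an $n$--manifold. Only finitely many points of $N$ have a type of codimension $n$.

\begin{dfn}\label{isolated}
Let $y$ be such a point. The germ of $f$ along the components of $f^{-1}(y)$ that contain singular points is called an \emph{isolated fiber}. If $\fF$ is an isolated fiber, $-\fF$ denotes the same germ with the source orientation reversed.

Two isolated fibers are \emph{equivalent} if they are the two ends of a germ of a generic proper map into $\R^n\times[0,1]$, with oriented source, whose type is constant along $\{0\}\times[0,1]$. Here the ends are taken up to $C^\infty$ right-left equivalences that preserve the source orientation.

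A \emph{weight} is a rational valued function $w$ on equivalence classes such that $w(-\fF)=-w(\fF)$. We write $w(f)$ for the sum of $w$ over the isolated fibers of $f$.
\end{dfn}

Let us define an explicit weight when $n=4k-1$. Let $\fF$ be a \emph{fold fiber}, that is, an isolated fiber whose singular points $q_1,\dots,q_n$ are all fold points. It is a graph, in which indefinite fold points have degree four and definite ones have degree zero. Orient $N$ near $y$, and direct the edges so that the fiber followed by the base gives the orientation of $M$.

A \emph{circuit} is a directed closed path, without a base point, that uses no edge twice. It is \emph{spanning} if it visits every $q_j$. The images of the fold loci divide a neighborhood of $y$ into $2^n$ orthants. A spanning circuit $C$ is a limit of components of regular fibers over exactly one orthant. Take coordinates $z_1,\dots,z_n$ in which the sheet through $f(q_j)$ coming from $q_j$ is $z_j=0$, and this orthant is the positive one. Put $o(C)=1$ if the coordinates are positively oriented, and $o(C)=-1$ otherwise.

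The circuit $C$ visits each $q_j$ once or twice. Choosing one visit for each $j$ gives a cyclic order of $1,\dots,n$, which has a sign because $n$ is odd. Let $\epsilon(C)$ be the average of this sign over all choices.

\begin{dfn}
For a fold fiber we set
\[
u(\fF)=-\frac{(2k-1)!}{(4k-2)!}\sum_{C\text{ spanning}}o(C)\,\epsilon(C).
\]
\end{dfn}

Renumbering the $q_j$, or reversing the orientation of $N$, multiplies $o$ and $\epsilon$ by the same sign. Reversing the orientation of $M$ changes the sign of $\epsilon$ only. So $u$ is well defined and $u(-\fF)=-u(\fF)$.

For example, take the directed $n$--cycle with every edge doubled. Half of the orthants carry one circuit, with $\epsilon=2^{1-2k}$. The others have the opposite $o$ and carry two circuits, with $\epsilon=1$. Hence
\begin{equation}\label{example}
u=\pm\,2^{2k-1}(2^{2k}-1)\frac{(2k-1)!}{(4k-2)!},
\end{equation}
where the sign is the value of $o$ on the orthants with one circuit.

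We can now state our results.

\begin{thm}\label{main}
Let $0<n<4k$.
\begin{enumerate}
\item If $n$ is odd, then there is a weight $w$, depending only on $k$ and $n$, such that
\[
L_k[f]=w(f)
\]
for every generic map, and in particular every $C^\infty$ stable map, $f\colon M\to N$ of a closed oriented $4k$--manifold into an $n$--manifold. Thus $\sigma(M)=w(f)$ whenever the rational Pontrjagin classes of $N$ vanish.
\item If $n$ is even, then some closed oriented $4k$--manifold with nonzero signature has a $C^\infty$ stable map without singular fibers into a stably parallelizable $n$--manifold.
\end{enumerate}
\end{thm}

\begin{thm}\label{second}
Let $n=4k-1$, let $P$ be any rational polynomial of degree $4k$ in the Pontrjagin classes, and let $c_P$ be its coefficient of $p_1^k$. Then there is a weight $w_P$, equal to $c_Pu$ on fold fibers, such that $P[f]=w_P(f)$ for every generic map $f$ of a closed oriented $4k$--manifold into an $n$--manifold.
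\end{thm}

For $P=L_k$ we have $c_P=2^{2k}B_{2k}/(2k)!$, where $B_2=1/6$, $B_4=-1/30,\dots$ are the Bernoulli numbers.

\begin{rem}
Let $k=1$. The doubled triangle is the fiber $\mathrm{III}^8$, and \eqref{example} gives it the weight $u/3=\pm1$, with the sign defined in \cite{SY06}. If a fold fiber has a loop, its spanning circuits cancel in pairs, by inserting or omitting the loop. The only other connected fold fiber is the triangle with antiparallel edges, where reversing the circuits shows that $u=0$. The remaining isolated fibers have orientation reversing symmetries \cite[proof of Proposition~5.4]{SY06}, so their weights vanish. Thus Theorem~\ref{second} reduces to \cite[Theorem~5.5]{SY06}.
\end{rem}

\section{Fronts and surgery along strata}\label{s5}

We first describe what is left of the singular set when the quadratic parts are forgotten.

\begin{dfn}
A \emph{front} over a manifold $B$ is a locally compact Hausdorff space $\Sigma$ with a proper map to $B$, a closed subset $\Sigma_2$, and the following data.
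\begin{enumerate}
\item A manifold structure on $\Sigma\setminus\Sigma_2$, and a lift of the map to a Legendrian immersion $\Sigma\setminus\Sigma_2\to PT^*B$.
\item A germ along $\Sigma_2$ of a map $h$ of codimension $-d$ into $B$, whose singular set is identified over $B$ with $\Sigma$ near $\Sigma_2$. The points of corank at least two must form $\Sigma_2$, and at the other points the immersion must be $q\mapsto\operatorname{Im}dh_q$.
\end{enumerate}
\end{dfn}

A generic map has a front. A Legendrian germ has a generating family with the least possible number of variables, unique up to equivalence \cite[Chapter~20]{AGV}. So every front is locally given by a deformation of a reduced germ, unique up to isomorphism. Genericity, types and strata therefore make sense for fronts.

\begin{dfn}
Let $\beta=(\alpha_1,\dots,\alpha_s)$ be a type of codimension $c$. A \emph{$\beta$--structure} on a manifold $S$ consists of a vector bundle $E\to S$ of rank $c$, an $s$--sheeted covering $\hat S\to S$, vector bundles $K,Q$ over $\hat S$, and a fiber preserving germ $G\colon K\oplus E\to Q$ along the zero section. We require that the germs $g_i=G(\cdot,0)$ over each point of $S$ have type $\beta$, and that $G$ induce an isomorphism $E\to\bigoplus\cN(g_i)$. A \emph{concordance} is a structure on $S\times[0,1]$.
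\end{dfn}

A structure defines a generic front over a thin disk bundle in $E$, its \emph{tube}. The zero section has type $\beta$, and all other strata of the tube have codimension less than $c$.

\begin{lem}\label{normal}
Near a stratum $S$ of type $\beta$, a generic front is given by a $\beta$--structure on $S$, determined up to a contractible choice.
\end{lem}

\begin{proof}
Identify a neighborhood of $S$ with its normal bundle $E$, and let $\hat S\subset\Sigma$ be the preimage of $S$. Along a sheet in $\Sigma_2$, let $K$ and $Q$ be the kernel and cokernel of $dh$. Choose a map $x$ from the source of $h$ to $K$, over $S$, which vanishes on $\hat S$ and whose derivative is the identity on $K$. Then $(x,h)$ is an embedding into $K\oplus E$ with normal bundle $Q$. We take for $G$ an equation of the image that induces the identity of $Q$.

Along any other sheet, let $K$ be the kernel of the differential of $\Sigma\to E$. Embed $\Sigma$ in $K\oplus E$ in the same way. Write the contact hyperplanes along $\Sigma$ as kernels of covectors $\xi$ with values in a line bundle $Q$. Since $\xi$ vanishes on $T\Sigma$, there is a $G$ with $G=0$ and $dG=\xi$ on $\Sigma$. Differentiating the last equation along $K$ shows that $G_{xx}=0$ on $\hat S$. It also shows that $(G,G_x)$ is a submersion, because $\Sigma$ is immersed in $PT^*E$. By dimension its zero set is $\Sigma$, so $G$ is a generating family. All the choices range over contractible sets.
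\end{proof}

\begin{lem}\label{classify}
Up to concordance, $\beta$--structures are classified by maps to an aspherical space $Y_\beta$ with finite fundamental group.
\end{lem}

\begin{proof}
The conditions on $G$ involve only the jets $j^rg_i$ and the linear map $E\to\bigoplus J(b_i,a_i)$ given by the first derivative along $E$. The other terms can be removed by a linear homotopy. So we take for $Y_\beta$ the Borel construction of the manifold of these data, for the group
\[
GL_c\times\Bigl(\prod(GL_{b_i}\times GL_{a_i})\rtimes\mathfrak S\Bigr),
\]
where $\mathfrak S$ permutes equal classes. For given jets, the admissible linear maps form an affine bundle over a $GL_c$--torsor. Hence a finite covering of $Y_\beta$ is homotopy equivalent to the product of the Borel constructions of the $\alpha_i$ for $GL_{b_i}\times GL_{a_i}$. The inclusion of this group into $\K^r$ is a homotopy equivalence. By Proposition~\ref{classes}(i), each factor is therefore the classifying space of the stabilizer of a jet. This stabilizer is a real algebraic group, so it is homotopy equivalent to a maximal compact subgroup, which is finite by Lemma~\ref{sym}.
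\end{proof}

\begin{rem}\label{outer}
For a generic map, the first half of the proof of Lemma~\ref{normal} also gives a structure $G$ with unreduced germs. Over a compact $S$, Proposition~\ref{classes}(v) gives an $\varepsilon>0$ such that the spheres $|x|=\varepsilon$ are transverse to all fibers over a thin tube. The map is then the union of its \emph{inner part} $\{G=0,\ |x|\le\varepsilon\}$ and its \emph{outer part}, a smooth bundle of compact manifolds with boundary. Any concordance of $G$ extends to the whole map, because the common boundary is a smooth bundle and so is trivial in the direction of $[0,1]$.
\end{rem}

Let us describe the \emph{surgery}. Let $B$ be a closed framed $n$--manifold with a generic front, and let $S$ be a union of compact components of strata of codimension $c$, with tube $T$. Suppose that $S=\partial S'$ with $S'$ compact, that the structure extends to $S'$, and that the framing of $T$ extends to the tube $T'$ over $S'$. Attach $T'$ to $B\times[0,1]$ along $T\times\{1\}$ and round the corner. By Whitney regularity, the radius and the projection to $S'$ are jointly submersive on the strata of $T'\setminus S'$. So the new boundary $B'$ is transverse to the strata. We obtain a framed bordism from $B$ to $B'$ with a generic front. In $B'$ the set $S$ has disappeared, and the new part meets only strata of codimension less than $c$.

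\begin{lem}\label{bound}
Let $c<n$, and suppose that the classifying map of $S$ factors through a space $Y=K(\Gamma,1)$ with $\Gamma$ finite. Then, after replacing $B$ by a number of copies, the surgery can be done along a null-bordism $S'\to Y$ of $S\to Y$.
\end{lem}

\begin{proof}
We may replace $Y$ by a closed manifold, namely the quotient of a highly connected Stiefel manifold by a free action of $\Gamma$. It carries a structure, with bundle $E_Y$. After a concordance, which we include in $S'$, the structure on $S$ is pulled back from $Y$. The tube defines an $n$--dimensional framed bordism class of the disk bundle of $E_Y$ relative to its sphere bundle. By the Thom isomorphism, the homology of this pair in degree $n$ is the homology of $\Gamma$ in degree $n-c>0$ with twisted rational coefficients, which is zero. So a multiple of the class bounds. Make the null-bordism transverse to the zero section, let $S'$ be the preimage, and pull back the structure.
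\end{proof}

We treat the case $c=n$ by counting. Let $\mathcal C$ be a set of equivalence classes of isolated fibers, closed under reversal. Let $V$ be the rational vector space generated by $\mathcal C$ with the relations $[-\fF]=-[\fF]$. Let $v(f)\in V$ be the sum of those isolated fibers of $f$ that belong to $\mathcal C$.

\begin{lem}\label{linear}
Let $w_0$ be a weight. Suppose that $P[f]=w_0(f)$ whenever $v(f)=0$ and the target is closed and framed. Then there is a weight $w$, equal to $w_0$ outside $\mathcal C$, with $P[f]=w(f)$ for all generic $f$.
\end{lem}

\begin{proof}
We first remove the condition on the target $N$. Doubling a compact neighborhood of the image makes $N$ closed. Pulling back to the orientation covering makes it oriented. By Serre's theorem, some closed framed manifold maps to $N$ with the same positive degree over every component. We make this map transverse to the strata and pull back $f$. Each step multiplies $P[f]$, $w_0(f)$ and $v(f)$ by one positive integer. So $v(f)=0$ always implies $P[f]=w_0(f)$.

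All three quantities are additive under disjoint union of sources and targets, and change sign with the source orientation. Hence $v(f)\mapsto P[f]-w_0(f)$ defines a linear functional on the span of the vectors $v(f)$. Extend it to $V$ and add it to $w_0$.
\end{proof}

\begin{rem}\label{pair}
Suppose that $v(f)=0$ and that the target is closed and framed. In two copies of $f$, the fibers belonging to $\mathcal C$ can be grouped in pairs $\fF,\fF'$ with $\fF'$ equivalent to $-\fF$. Each equivalence gives a $1$--handle attached to the target, together with a generic map over the handle whose source orientation matches at both ends. Take a further copy of everything with the target orientation reversed, and let the handles that were nonorientable run between the two copies. The framing then extends over all the handles, so that we can do surgery along them.
\end{rem}

\section{Self-dual sheaves and the signature formula}\label{s6}

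In this section $n$, and hence $d$, is odd. For a Whitney stratified manifold $B$, let $\cD$ be the bounded derived category of constructible complexes of $\Q$--vector spaces. Put $\cF^\vee=R\mathcal Hom(\cF,\Q_B)[-d]$. A complex is \emph{self-dual} if it is given a graded symmetric pairing $\cF\otimes\cF\to\Q_B[-d]$ that induces an isomorphism $\cF\cong\cF^\vee$.

If $B$ is a closed oriented $n$--manifold, Verdier duality then gives a nondegenerate symmetric form on $H^{2k}(B;\cF)$. Let $\sigma(\cF)$ be its signature. It is a bordism invariant, because the classes that extend over a null-bordism form a Lagrangian subspace. For a generic map $f\colon M\to B$ of oriented manifolds, the cup product and integration over the fibers make $Rf_*\Q$ self-dual, and $\sigma(Rf_*\Q)=\sigma(M)$.

We define four subcategories of $\cD$ by conditions on each stratum $i\colon S\to B$, where $c$ is the codimension of $S$:
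\begin{align*}
\cD^{\le}&:\ H^j(i^*\cF)=0\text{ for }2j>d+c, &
\cD^{>}&:\ H^j(i^!\cF)=0\text{ for }2j\le d+c,\\
\cD^{<}&:\ H^j(i^*\cF)=0\text{ for }2j\ge d+c, &
\cD^{\ge}&:\ H^j(i^!\cF)=0\text{ for }2j<d+c.
\end{align*}
Each row is a perverse t-structure \cite[Section~2.1]{BBD}. Duality exchanges $\cD^\le$ with $\cD^\ge$, and $\cD^<$ with $\cD^>$. As in \cite{Kas}, we get an additive functor
\[
\Pi=\tau^{\ge}\tau^{\le}\cong\tau^{\le}\tau^{\ge}\colon\cD\to\cA=\cD^\le\cap\cD^\ge .
\]
It commutes with duality and with pull-back by maps transverse to the strata. The category $\cA$ lies in the heart of a perverse t-structure, so its objects and morphisms glue over open coverings \cite[Section~2.1]{BBD}.

The parity of $d$ enters as follows. A local system placed in degree $j$ lies in $\cD^<$ if $2j<d$, and in $\cD^>$ if $2j>d$. Therefore
\begin{equation}\label{kill}
\Pi\cF=0\quad\text{if $\cF$ has locally constant cohomology.}
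\end{equation}

\begin{lem}\label{trunc}
If $\cF$ is self-dual, then so is $\Pi\cF$. Over a closed oriented $n$--manifold, $\sigma(\Pi\cF)=\sigma(\cF)$.
\end{lem}

\begin{proof}
Applying $\Pi$ to $\cF\cong\cF^\vee$ gives a perfect pairing on $\Pi\cF$. By adjunction it is the only pairing that agrees with the given one on $\tau^\le\cF$, so it is symmetric. Write $H=H^{2k}(B;\cdot)$. The maps
\[
H(\cF)\xleftarrow{\ \phi\ }H(\tau^\le\cF)\xrightarrow{\ \psi\ }H(\Pi\cF)
\]
induce the same form on the middle space. Their adjoints are the natural maps to $H(\tau^\ge\cF)$. Hence $(\operatorname{Im}\phi)^\perp$ is the image of $H(\tau^<\cF)$, and $(\operatorname{Im}\psi)^\perp$ is the image of $H^{2k-1}(B;\tau^>\cF)$. Both of these maps factor through $H(\tau^\le\cF)$. So each of $\operatorname{Im}\phi$ and $\operatorname{Im}\psi$ contains its orthogonal complement, and both signatures equal that of the form on $H(\tau^\le\cF)$.
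\end{proof}

By a \emph{pair} over $B$ we mean a generic front together with a self-dual object $\cP$ of $\cA$, for the stratification by type. A generic map of oriented manifolds defines a pair with $\cP=\Pi Rf_*\Q$. By \eqref{kill}, components of fibers without singular points do not affect it.

Consider the tube of a $\beta$--structure over $S$. By the isotopy lemma it is locally, as a stratified space, the product of an open set in $S$ and a normal disk. The normal disk is a stratified cone. Over a contractible open set, pull-back from the disk is an equivalence of constructible derived categories. Hence the groupoids of self-dual objects of $\cA$ on small normal disks form a local system of groupoids over $S$. By the gluing property, its sections are the self-dual objects of $\cA$ on the tube. This local system is natural under pull-back, so it defines a fibration $Y'_\beta\to Y_\beta$ whose fiber is the classifying space of a groupoid. The components of $Y'_\beta$ are aspherical, and $Y'_\beta$ classifies $\beta$--structures together with such an object on the tube.

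\begin{dfn}
A pair has \emph{finite monodromy} if, for each component $S$ of each stratum, the homomorphism $\pi_1(S)\to\pi_1(Y'_\beta)$ has finite image.
\end{dfn}

\begin{lem}\label{finite}
A pair that comes from a generic map near each stratum has finite monodromy.
\end{lem}

\begin{proof}
Consider the loops in $S$ that are trivial in $\pi_1(Y_\beta)$ and along which the positive and negative subbundles of all quadratic parts are orientable. They form a subgroup of finite index, by Lemma~\ref{classify}. We show that they are trivial in $\pi_1(Y'_\beta)$.

Pull the map back to the tube over such a loop. Its unreduced structure is concordant to a constant one. By Remark~\ref{outer} we may assume that it is constant, and that the tube is $S^1\times D^c$. The map is then the mapping torus of an automorphism $\varphi$ of a map $f_0\colon X\to D^c$, where $\varphi$ covers the identity of $D^c$ and is the identity on the inner part. The monodromy is $\Pi(\varphi^*)$.

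Let $O\subset X$ be the outer part and $j\colon X\setminus O\to X$ the inclusion. Consider the distinguished triangle
\[
Rf_{0*}j_!\Q\to Rf_{0*}\Q\to Rf_{0*}\Q_O\xrightarrow{+1} .
\]
The endomorphism $\varphi^*-1$ of the middle term vanishes on the first term, so it factors through the third. Since $O\to D^c$ is a fiber bundle, $\Pi$ annihilates the third term by \eqref{kill}. Hence $\Pi(\varphi^*)=1$.
\end{proof}

\begin{prop}\label{vanish}
Suppose that a pair over a closed framed $n$--manifold $B$ has finite monodromy and no strata of codimension $n$. Then $\sigma(\cP)=0$.
\end{prop}

\begin{proof}
We use induction on the largest codimension $c$ of a stratum. If $c=0$, then $\cP=0$ by \eqref{kill}. Let $0<c<n$. The strata of codimension $c$ are compact. For each component $S$ of them, let $Y\to Y'_\beta$ be the connected covering that corresponds to the image of $\pi_1(S)$. It is aspherical with finite fundamental group. Apply Lemma~\ref{bound} to all the components, with a common number of copies. As in that lemma we regard $Y$ as a closed manifold. Its tube carries a pair, so $\cP$ extends over the trace of the surgery. We obtain a pair over $B'$, with strata of codimension less than $c$, whose signature is a positive multiple of $\sigma(\cP)$.

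It remains to check that the new pair has finite monodromy. For a type $\gamma$ of codimension less than $c$, let $B_\gamma$, $T_\gamma$ and $T^Y_\gamma$ be its loci in $B$, in the tubes over the components $S$, and in the tubes over the spaces $Y$. The last two are fiber bundles, and $T_\gamma$ is the pull-back of $T^Y_\gamma$. Each $\pi_1(S)\to\pi_1(Y)$ is onto. So $T_\gamma\to T^Y_\gamma$ is bijective on components and onto on fundamental groups. By van Kampen's theorem the same holds for the map from $B_\gamma$ to the homotopy pushout $B_\gamma\cup_{T_\gamma}T^Y_\gamma$. The classifying map of $B'_\gamma$ factors through this pushout, since the new part is pulled back from the tubes over the spaces $Y$. Thus each new monodromy group is conjugate into an old one.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(1)}]
We apply Lemma~\ref{linear} with $P=L_k$, $w_0=0$, and $\mathcal C$ the set of all equivalence classes. Let $f\colon M\to B$ be generic, with $B$ closed and framed and $v(f)=0$. We must show that $\sigma(M)=0$.

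By Lemma~\ref{trunc}, the pair of $f$ has signature $\sigma(M)$. Take copies and attach handles as in Remark~\ref{pair}. The pair extends over the handles, because it does not depend on the regular components of the fibers. The surgery gives a pair without strata of codimension $n$, whose signature is a positive multiple of $\sigma(M)$. Near each stratum it comes from a generic map, obtained by keeping only neighborhoods of the singular components of the fibers over that stratum. By Lemma~\ref{finite} and Proposition~\ref{vanish}, its signature is zero.
\end{proof}

\section{Maps of codimension $-1$}\label{s7}

In this section $n=4k-1$, and we put $m=2k-1$. We first compute $P[f]$ for fold maps.

\begin{prop}\label{fold}
Let $f\colon M\to N$ be a map of a closed oriented $4k$--manifold into an oriented $n$--manifold. Suppose that it has only fold points, and that the indefinite fold locus is immersed with normal crossings. Then $P[f]=c_P\sum u(\fF)$, where $\fF$ runs over the components of fibers that contain $n$ indefinite fold points.
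\end{prop}

\begin{proof}
Outside the singular set, $TM-f^*TN$ is the trivial line bundle $\ker df$. So $P(TM-f^*TN)$ lifts to a class supported near the singular set, whose normal bundle is the plane bundle $K=\ker df$. There $df$ is determined up to homotopy by the Hessian. Hence the class is pulled back from the Thom space of $K$ over the classifying space of the compact symmetry group of the Hessian.

For indefinite folds this group is finite, so the class is zero. On the definite fold locus $S_0$ the group is $SO(2)$, and the class restricts to $P(K)=c_Pe^{2k}$ on the zero section, where $e$ is the Euler class. Since $e$ is not a zero divisor in $H^*(BSO(2))$, the class is $c_Pe^m$ times the Thom class. Thus
\begin{equation}\label{S0}
P[f]=c_P\langle e^m,[S_0]\rangle ,
\end{equation}
where $K\oplus TS_0$ has the orientation of $M$.

The components of fibers that contain no singular points form an $n$--manifold immersed in $N$. Compactify it by adding $S_0$ and the space $Z$ of all circuits in singular fibers. The result is a compact oriented manifold with corners $W$, and $\partial W=S_0\sqcup Z$. A circuit through $j$ distinct singular points is a corner of codimension $j$. The oriented circle bundle extends over $W$, and we also write $e$ for its Euler class. Over $S_0$ it is the circle bundle of $K$. The boundary orientation of $S_0$ is the one in \eqref{S0}, because the fiber direction followed by the inward radial direction orients $K$. Hence
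\begin{equation}\label{stokes}
\langle e^m,[S_0]\rangle=-\langle e^m,[Z]\rangle .
\end{equation}

Choose thin collars of the immersed faces in $Z$, compatible at the corners. A point of $Z$ lies in at least one and at most $n$ sheets of these collars, with collar coordinates $z_j\in[0,1)$. For each sheet its circle has one or two marked points, where it passes by the corresponding fold point. Let $\rho$ decrease from $\rho(0)=1$ to $\rho(1)=0$ and be flat at $1$. Put $\nu_j=\rho(z_j)/\sum_l\rho(z_l)$, and divide the mass $\nu_j$ equally among the marked points of the $j$th sheet. Let $\mu_1,\mu_2,\dots$ be the resulting masses, in cyclic order.

Insert an interval of length $\mu_i$ at the $i$th marked point, and shrink the original arcs to points. This does not change the circle bundle up to isomorphism. Let $\theta_i$ be arc length measured from the midpoint of the $i$th interval. Then $\sum\mu_i\,d\theta_i$ is a global angular form. Up to a common summand, $\theta_i$ equals $-\mu_i/2-\sum_{l<i}\mu_l$. Differentiating, we get Kontsevich's formula \cite{Ko}
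\[
e=-[\omega],\qquad\omega=\sum_{i<l}d\mu_i\wedge d\mu_l .
\]

The form $\omega^m$ has degree $n-1$, so it vanishes unless $n$ collar sheets meet. This happens only near the corner given by a spanning circuit $C$. There $(\nu_1,\dots,\nu_n)$ maps $Z$ onto the standard simplex $\Delta^{n-1}$ with degree $(-1)^no(C)=-o(C)$, the factor $(-1)^n$ arising because $\rho$ decreases.

If $C$ visits $q_1,\dots,q_n$ once each and in this order, then $\omega^m=m!\,d\nu_2\wedge\dots\wedge d\nu_n$ on the simplex, and its integral is $m!/(2m)!$. In general $\omega$ is the average of the forms obtained by choosing one visit for each $q_j$. Its $m$th power is the average of their $m$th powers, since the choices are independent and only products over disjoint pairs of indices survive. So the integral over the simplex is $\epsilon(C)\,m!/(2m)!$. As $m$ is odd,
\[
\langle e^m,[Z]\rangle=\frac{m!}{(2m)!}\sum_Co(C)\,\epsilon(C).
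\]
Together with \eqref{S0} and \eqref{stokes}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{second}}]
Call a singular point \emph{essential} if it is not a definite fold point. Let $\mathcal C$ consist of the classes of isolated fibers that have only essential singular points and are not fold fibers. Let $w_0=c_Pu$ on fold fibers and $w_0=0$ elsewhere. By Lemma~\ref{linear}, it suffices to prove $P[f]=w_0(f)$ when $v(f)=0$ and the target is closed and framed. We do surgery on the map itself until only folds remain. In this proof, types, strata and genericity refer to the essential points only.

\emph{Step 1.} Let $S$ be a compact component of a stratum. We can change $f$ by a bordism, away from the fiber components with essential points, so that every component of a fiber over $S$ has an essential point.

Indeed, over a thin tube the other components extend to an open and closed part of the source that has only definite folds. Let $W$ be its space of fiber components. This part has the form $\{|x|^2=\varrho\}$, where $x$ lies in a plane bundle over $W$ and $\varrho\ge0$ is a defining function of $\partial W$ \cite{Sa93}. Choose a function $\chi\ge0$ with compact support on $W$ such that $\chi>\varrho$ over $S$ and $0$ is a regular value of $\varrho-\chi$. The hypersurface $\{|x|^2=\varrho-s\chi\}$, $0\le s\le1$, is the required bordism. The new singular points are definite folds.

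\emph{Step 2.} Apply Step~1 at the fibers in $\mathcal C$. The maps over the handles of Remark~\ref{pair} can then be glued to $f$. After this surgery, every fiber whose type has codimension $n$ has only fold points.

\emph{Step 3.} Let $c<n$ be the largest codimension of a type that occurs and includes a point other than a fold. The locus of such types of codimension $c$ is compact, by Proposition~\ref{classes}(iii). Apply Step~1 to each component $S$.

Since $d=1$, an unreduced germ differs from the reduced one only when it is $x^{j+1}\pm y^2$. These germs have no moduli. Except at the definite fold, their compact symmetry groups are finite, because they preserve the one or two null lines of the Hessian. So the proof of Lemma~\ref{classify} applies to unreduced structures with essential points. Each component of their classifying space is aspherical with finite fundamental group.

The boundary of the inner part of a fiber is a finite set, and the outer part is a union of arcs that joins its points in pairs. This pairing and the directions of the arcs are finite data. They lift the classifying map of $S$ to a finite covering $Y$. Conversely, over any manifold mapping to $Y$ we can complete the inner part by a bundle of directed arcs. This bundle is unique up to a contractible choice, since the diffeomorphism group of an interval relative to its ends is contractible. Hence the map, with its source orientation, extends over the trace of the surgery in Lemma~\ref{bound}. The surgery decreases $c$ and creates no types of codimension $n$.

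Repeating Step~3, we arrive at a map as in Proposition~\ref{fold}. Taking copies has multiplied $P[f]$, and the collection of fibers with $n$ indefinite fold points, by the same positive integer. Neither has changed otherwise. Therefore $P[f]=w_0(f)$.
\end{proof}

\section{Even codimensions and some consequences}\label{s8}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(2)}]
By Miller \cite{Mi} and Morita \cite{Mo}, for each $j\ge1$ there is an oriented surface bundle for which the fiber integral of $e^{2j}$ is rationally nonzero, where $e$ is the vertical Euler class. By Serre's theorem we may take the base to be a closed framed $(4j-2)$--manifold. The total space $X_j$ has signature $2^{2j}B_{2j}\langle e^{2j},[X_j]\rangle/(2j)!\ne0$.

If $n=4j-2$, take $X_j\times\C P^{2(k-j)}$, projected to the base of $X_j$. If $n=4j$, take $X_j\times X_1\times\C P^{2(k-j-1)}$, projected to the product of the two bases. These manifolds have nonzero signature, and proper submersions are $C^\infty$ stable.
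\end{proof}

\begin{cor}
Let $M$ be a closed oriented $4k$--manifold.
\begin{enumerate}
\item If $\sigma(M)\ne0$ and $n<4k$ is odd, then every generic map $M\to\R^n$ has an isolated fiber that is not equivalent to its reversal.
\item There is a constant $C_k$ such that every Pontrjagin number of $M$ is at most $C_k$ times the number of isolated fibers of any generic map $M\to\R^{4k-1}$, in absolute value.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{main}. For (2), the weights constructed in Section~\ref{s7} vanish on fibers with a definite fold point. The other isolated fibers fall into finitely many equivalence classes, because the finite coverings in Step~3, formed for the types of codimension $n$, have finitely many components.
\end{proof}

\begin{rem}
For arbitrary targets, $L_k[f]$ cannot be replaced by $\sigma(M)$. The product of a stable map $\C P^2\to\R^3$ with the identity of $\C P^2$ is a stable map without isolated fibers, and its source has signature one.
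\end{rem}

\begin{rem}
Apart from the fold fibers in codimension $-1$, our weights come from extending a linear functional. We have no closed formula for them. We also do not know whether they can be chosen integral, or whether outside the nice dimensions they can be chosen to depend only on the $C^0$ equivalence class of the fiber.
\end{rem}

\end{document}
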